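# Multiplicities of the moduli space of vector bundles over curves

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Fix a smooth connected projective curve $X$ of genus $g\ge2$ over an algebraically closed field of characteristic zero. Write $SU(r,d)$ for the moduli space of semistable bundles of rank $r\ge2$ with fixed determinant of degree $d$, and $D=(r^2-1)(g-1)$ for its dimension. Its points are the polystable bundles $E=\bigoplus E_i^{\oplus m_i}$, with the $E_i$ stable and pairwise non-isomorphic. We call $\sum m_i$ the *length* of $E$.

Laszlo [La] expressed the completed local ring at $E$ as a ring of invariants, and studied the tangent cone and the multiplicity in length two. He also showed that the singular points of $SU(3,0)$ are double when $g=2$. In that genus Serman [S] later found the local equations. I know of no other computation of the multiplicity in length at least three. This paper settles length three and estimates the multiplicity in arbitrary length.

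In length three, for every rank and genus, we determine the cycle of the tangent cone and the multiplicity (propositions II.1 and II.2, theorem III.6). With [La], this covers every point of $SU(3,d)$. The first values are as follows, the first column coming from [La].

| $g$ | length two | $L_1\oplus L_2\oplus L_3$ | $L_1^{\oplus2}\oplus L_2$ | $\mathcal O^{\oplus3}$ |
|---|---|---|---|---|
| 2 | 2 | 2 | 2 | 2 |
| 3 | 20 | 76 | 112 | 184 |
| 4 | 252 | 4500 | 11568 | 41904 |

In arbitrary length the growth is governed by Euler's number $e$. Put $n=\gcd(r,d)$. We bound the multiplicity at *every* point as soon as $D\ge n^4$ (theorem V.1). In particular, all multiplicities are less than $e^D$ when $g$ is large with respect to $r$. The constant is optimal: if $r_{\max}$ is the largest rank of a stable factor of $E$, then
$$(\operatorname{mult}_E SU(r,d))^{1/D}\longrightarrow e\qquad\text{as}\quad D/n^4\to\infty,\quad r_{\max}/r\to0$$
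(theorem V.4). The upper bound rests on an inequality for the order of vanishing of matrix invariants (theorem IV.2).

Some hypothesis on the genus is necessary. On a fixed curve, the multiplicity of $\mathcal O^{\oplus r}$ is at least $(c\log r)^D$ for some $c>0$ (theorem V.5). By contrast, when $\operatorname{Aut}E$ is a torus the multiplicity is at most exponential in $D$, uniformly in $r$ and $g$. At a sum of $r$ distinct line bundles, its $g$-th root tends to $(r^r/r!)^r$ as $g\to\infty$ (theorem V.3).

I do not obtain a closed formula in length at least four, nor an upper bound matching theorem V.5 in fixed genus.

**Notations and conventions.** The rank of $E_i$ is $r_i$, and $a_{ij}=r_ir_j(g-1)$. Projective spaces parametrize lines, and $c(\mathcal V)$ is the total Chern class. We write $[x^k]\varphi$ for the coefficient of $x^k$ in $\varphi$, and $\overline I$ for the integral closure of an ideal $I$. The space of cyclically invariant tensors in $H^{\otimes j}$ is $\operatorname{Cyc}^jH$. For $U\subset H$, the image of $U\otimes H$ in $S^2H$ is $U\cdot H$. For a tuple of matrices $M\in H\otimes\mathfrak{gl}_n$, the traces of the words of length $j$ form a tensor $\tau_j(M)\in\operatorname{Cyc}^jH$.

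## I. Local models and multiplicities

By Luna's slice theorem ([La], theorem I.3), the completion of $SU(r,d)$ at $E$ is that of $\operatorname{Ext}^1_0(E,E)/\!/\operatorname{Aut}E$ at the origin. Trivial summands of the representation contribute only a smooth factor, and we add or remove them freely. We are thus dealing with representations, of dimension vector $(m_i)$, of the quiver with $a_{ij}$ arrows from $i$ to $j\ne i$ and $a_{ii}+1$ loops at $i$. This model is defined over $\mathbf Q$, so we may work over $\mathbf C$.

Let $Y=\operatorname{Spec}A$ be the quotient, $\delta$ its dimension and $\mathfrak m$ the ideal of the origin. The ring $A$ is generated by traces of oriented cycles [LB-P]. It has rational singularities [B], and so is Cohen–Macaulay.

Let $m(n,h)$ be the multiplicity at the origin of the ring of conjugation invariants of $h$ matrices of size $n$.

**Lemma 1.** *The largest multiplicity on $SU(r,d)$ is $m(n,h)$, where $n=\gcd(r,d)$ and $h=(r/n)^2(g-1)+1$. It is attained at $F^{\oplus n}$, with $F$ stable.*

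*Proof.* The multiplicity depends only on $g$ and the $(r_i,m_i)$, and is unchanged if we let the determinant vary. Each $E_i$ moves in an irreducible moduli space containing a power of $F$. The lemma follows from upper semicontinuity. ∎

**Lemma 2.** *For $k\ge\delta$,*
$$\frac{\dim A/\mathfrak m^k}{\binom{k+\delta-1}{\delta}}\ \le\ \operatorname{mult}_0Y\ \le\ \frac{\dim A/\overline{\mathfrak m^k}}{\binom k\delta}.$$

*Proof.* Localize at $\mathfrak m$ and take a minimal reduction $J$ of $\mathfrak m$. The colength of $J^k$ is $\binom{k+\delta-1}{\delta}\operatorname{mult}_0Y$. We have $J^k\subset\mathfrak m^k$. The Briançon–Skoda theorem for rational singularities [L-T] gives $\overline{\mathfrak m^k}=\overline{J^k}\subset J^{k-\delta+1}$. ∎

We shall use three further standard facts.

*Arcs.* Embed $Y$ by generators $\tau$, and let $\mathcal X$ be the closure of the set of $(\tau(y)/t,t)$. Its fibre at $t=0$ is the tangent cone $C$. Let $K$ be the field of convergent Puiseux series, $O$ its valuation ring and $v$ its valuation, with $v(t)=1$. The points of $C$ are the limits of $\tau(y)/t$ for $y\in Y(K)$. A point of $Y(K)$ lifts to a semisimple representation over $K$. A semisimple tuple of matrices whose words have traces in $O$ is conjugate to a tuple over $O$: by nondegeneracy of the trace form, the $O$-algebra it generates is bounded, so it preserves a lattice.

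*Normal cones.* By reductivity, the normal cone of an ideal of $A$ is the quotient of the normal cone of the extended ideal in the representation space. Over simple representations the quotient map is a principal bundle, so it preserves the multiplicities of components.

*Degrees* ([F], chapter 4). Let $B$ be projective. The direct image in affine space of a cone $\mathcal N\subset B\times\mathbf A^q$ has degree $\int_Bs(\mathcal N)$. For a vector bundle, $s=1/c$. If $\mathcal N$ is integral and has a nonzero linear map to a line bundle $L$, the zero divisor of this map has Segre class $c(L)s(\mathcal N)$.

## II. Length three: $\operatorname{Aut}E=G_m^3$ or $\mathrm{GL}_2\times G_m$

**Proposition 1.** *Let $E=E_1\oplus E_2\oplus E_3$ and $(a,b,c)=(a_{12},a_{23},a_{31})$. The tangent cone has two components, both generically reduced, and*
$$\operatorname{mult}_E=2\,[x^{a-1}y^{b-1}z^{c-1}]\ \frac1{(1-x)^a(1-y)^b(1-z)^c(1-x-y-z)}.$$

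*Proof.* For $i\in\mathbf Z/3$, take $\xi_i\in\operatorname{Ext}^1(E_i,E_{i+1})$ and $\eta_i\in\operatorname{Ext}^1(E_{i+1},E_i)$. The generators are $p_i=\xi_i\otimes\eta_i$, $\gamma=\xi_1\otimes\xi_2\otimes\xi_3$ and $\gamma'=\eta_1\otimes\eta_2\otimes\eta_3$. On $\mathcal X$ they satisfy
$$\gamma\otimes\gamma'=t\,p_1\otimes p_2\otimes p_3.$$
The locus $\gamma=\gamma'=0$ in $C$ has dimension at most $2(a+b+c)-3=\delta-1$.

Where $\gamma\ne0$, it determines the lines $\ell_i=\mathbf C\xi_i$. Each $p_i$ is then arbitrary in $\ell_i\otimes\operatorname{Ext}^1(E_{i+1},E_i)$, and the relation determines $\gamma'$. This part of $C$ is therefore open in a vector bundle over $\mathbf P^{a-1}\times\mathbf P^{b-1}\times\mathbf P^{c-1}$, whose Chern class is the displayed denominator. The same holds where $\gamma'\ne0$. ∎

**Proposition 2.** *Let $E=E_1^{\oplus2}\oplus E_2$, $a=a_{12}$ and $h=a_{11}+1$. The tangent cone is irreducible of generic multiplicity two, and*
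$$\operatorname{mult}_E=2^{h-1}[x^{h-1}y^{a-1}z^{a-1}]\ \frac{(1-2x)(1-y-z)}{(1-x)^h(1-y)^a(1-z)^a(1-x-y-z)}.$$

*Proof.* A representation consists of $M\in H\otimes\mathfrak{sl}_2$, with $\dim H=h$, and maps $\alpha:\mathbf C^a\to\mathbf C^2$ and $\beta:\mathbf C^2\to\mathbf C^a$. The generators are $\tau_2(M)$, $\tau_3(M)$ and the $\beta w(M)\alpha$, for $w$ a word. Rescaling $\beta$ by $t$ identifies $\mathcal X$ with the deformation to the normal cone of $\mathfrak a=(\tau_2,\tau_3)$.

Consider the normal cone of $\mathfrak a$ in $H\otimes\mathfrak{sl}_2$. Its fibre over $M=0$ has dimension at most $3h-3$, so contains no component. Near any other zero of $\mathfrak a$ we can normalize
$$M_1=\begin{pmatrix}0&1\\y_1&0\end{pmatrix},\qquad M_l=x_lM_1+\begin{pmatrix}z_l&0\\y_l&-z_l\end{pmatrix}\quad(l\ge2),$$
and then $\mathfrak a=(y_1,\dots,y_h)+(z_2,\dots,z_h)^2$. Hence the normal cone is irreducible of multiplicity two.

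Over $M=\xi\otimes e_{12}$, with $\ell=\mathbf C\xi$, its $\tau_2$-coordinate is any tensor whose image in $S^2(H/\ell)$ has rank at most one. Its $\tau_3$-coordinate vanishes, because $\tau_3\otimes\tau_3$ is cubic in $\tau_2$. For general $\alpha,\beta$ the representation is simple, which proves the first assertion.

Let $\alpha_i$ be the rows of $\alpha$ and $\beta_i$ the columns of $\beta$. The remaining nonzero coordinates are
$$\beta M\alpha=\xi\otimes\beta_1\otimes\alpha_2,\qquad\beta\alpha=\beta_1\otimes\alpha_1+\beta_2\otimes\alpha_2.$$
The first determines a point of $\mathbf P^{h-1}\times\mathbf P^{a-1}\times\mathbf P^{a-1}$. Over this base, the two coordinates run through bundles with Chern classes $1-x-y-z$ and $(1-y)^a(1-z)^a/(1-y-z)$. The bundle $\ell\cdot H$ has class $(1-x)^h$. The cone of rank one tensors in $S^2(H/\ell)$ has Segre class $2^{h-2}(1-2x)$. Multiplying the Segre classes gives the formula. ∎

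*Remark 3.* The relation between $\tau_3\otimes\tau_3$ and $\tau_2$ also shows that, for $h\ge3$, $m(2,h)$ is twice the degree of the variety of symmetric $h\times h$ matrices of rank at most three. Indeed $\tau_2$ generates a reduction of $\mathfrak m$, and $A$ has rank two over $\mathbf C[\tau_2]$. The first factor in theorem III.4 of the arXiv version of [La] should therefore read $2$.

## III. Length three: $\operatorname{Aut}E=\mathrm{GL}_3$

Here $E=E_1^{\oplus3}$ and $Y=(H\otimes\mathfrak{sl}_3)/\!/\mathrm{PGL}_3$, with $\dim H=h=a_{11}+1$ and $\delta=8h-8$. We write $z_j$ for the coordinate on $C$ corresponding to $\tau_j$.

For $h=2$, Teranishi [Te] proved that $A$ is free of rank two over the polynomial ring generated by $\operatorname{tr}(M_1^2M_2^2)$ and the seven traces of length two or three. The multiplicity is then $2$ [La]. From now on $h\ge3$, and we put
$$(p,\varepsilon)=(3,1)\ \text{ if }h=3,\qquad(p,\varepsilon)=(4,2)\ \text{ if }h\ge4.$$

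Consider the pair $a=e_{12}+e_{23}$, $b=e_{21}-e_{32}$. Its traces of length at most three vanish, and $\operatorname{tr}[a,b]^3\ne0$. Its quartic tensor is
$$\omega_{ijkl}=J_{ij}J_{kl}+J_{jk}J_{li},$$
where $J$ is the standard alternating $2\times2$ matrix. The *eight words*
$$a,\ b;\qquad a^2,\ ab,\ ba,\ b^2;\qquad aba,\ bab$$
form a basis of $\mathfrak{sl}_3$. By Teranishi's theorem, a pair with $\tau_2=\tau_3=0$ and $\operatorname{tr}(M_1^2M_2^2)=-\lambda^4\ne0$ is conjugate to $\lambda(a,b)$ or to $\sqrt{-1}\,\lambda(a,b)$.

The first lemma is classical.

**Lemma 1.** *If $\tau_2(M)=\tau_3(M)=0$ and $M$ has nonzero image in $Y$, then the span of the $M_l$ is conjugate to $\langle a,b\rangle$.*

*Proof.* The span consists of nilpotent matrices. Suppose that every pair in it can be made strictly triangular. If it contains a regular nilpotent element, all its elements are strictly triangular for the flag of that element. Otherwise all have square zero, so they anticommute and generate a nilpotent algebra. Both cases are excluded.

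We may therefore assume that the span contains $a$ and $b$. It is orthogonal to the first six words, so it equals $\langle a,b\rangle$. ∎

**Lemma 2.** *Let $W$ be a nondegenerate quadratic space of dimension $2m$, and let $\dim H'=h'$. Let $Z\subset H'\otimes W$ be the zero scheme of the Gram map to $S^2H'$. At a point of rank $\min(h',m)$, with support $U\subset H'$, the scheme $Z$ is smooth with normal space $U\cdot H'$. These normal spaces are dense in the normal cone.*

*Proof.* Write a point of rank $s$ as $(y_1,\dots,y_s,0,\dots,0)$. The equations $y_i\cdot y_l=0$ with $i\le s$ and $i\le l$ have independent differentials. When $s=\min(h',m)$ they imply the others, which gives the first assertion.

Suppose $s$ is smaller, and consider an arc through the point whose Gram matrix is $O(t)$. By corrections of size $O(t)$ we can make $y_1,\dots,y_s$ orthogonal to all the vectors. This changes the products $y_l\cdot y_{l'}$ with $l,l'>s$ by $o(t)$. So a normal vector has rank at most $2(m-s)$ in $S^2(H'/U)$.

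Such tensors form a variety of dimension less than $2(m-s)(h'-s)$. The part of the normal cone over points of rank $s$ thus has dimension less than
$$\Big(sh'+s(2m-s)-\tbinom{s+1}2\Big)+\Big(sh'-\tbinom s2\Big)+2(m-s)(h'-s)=2mh'.$$
It contains no component. ∎

We now define two cones.

For $\xi_1,\dots,\xi_4\in H$ spanning a subspace $U$ of dimension $p$, consider the points
$$z_2\in U\cdot H,\qquad z_3=\sum_{i\in\mathbf Z/3}\xi_i\otimes\xi_{i+1}\otimes\xi_{i+2}+3\,\xi_4^{\otimes3},\qquad z_j=0\ \ (j\ge4).\tag1$$
Let $C_1$ be their closure. With $\ell_i=\mathbf C\xi_i$, they are parametrized by the bundle $(\ell_1\otimes\ell_2\otimes\ell_3)\oplus\ell_4^{\otimes3}\oplus U\cdot H$ over an open subset of $\mathbf P(H)^4$. Let $\Gamma$ be the direct image cycle, a multiple of $[C_1]$. For $h\ge4$ we have $\Gamma=3[C_1]$: the symmetric part of $z_3$ determines $\ell_4$ and $\{\ell_1,\ell_2,\ell_3\}$, and the alternating part determines the cyclic order.

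For a plane $P\subset H$, the tensor $\omega$ spans a line $L\simeq(\Lambda^2P)^{\otimes2}$ in $\operatorname{Cyc}^4P$. A nonzero $z_4\in L$ is a nondegenerate element of $S^2(P\otimes P)$, so $z_4^{-1}$ is a quadratic form on $P\otimes P$. Let $\mathcal N$ be the closure of the set of $(P,z_2,z_3,z_4)$ such that:

- $z_4$ is a nonzero element of $L$;
- $z_3\in\operatorname{Cyc}^3H$ is a sum of tensors with at most one factor outside $P$;
- the image of $z_2$ in $S^2(H/P)$ is the Gram matrix, for $z_4^{-1}$, of the image $\bar z_3$ of $z_3$ in $(H/P)\otimes(P\otimes P)$.

Then $\mathcal N$ is irreducible of dimension $\delta$. Forgetting $P$ maps it birationally onto a cone $C_2$, on which we set $z_j=0$ for $j\ge5$.

**Lemma 3.** *Let $M$ be a tuple over $K$ such that $\tau(M)/t$ has a limit $z$. If $\rho=\min_jv(\tau_j(M))/j$ is less than $1/3$, then $z\in C_2$.*

*Proof.* We may write $M=t^\rho M'$ with $M'$ integral. Lemma 1 applies to the reduction of $M'$, which we may take to be $(a,b,0,\dots,0)$. Hence $4\rho=v(\tau_4(M))\ge1$, and $z_j=0$ for $j\ge5$.

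Let $G$ be the Gram matrix of the traceless parts of the eight words in $M'_1,M'_2$. Its reduction is invertible and block anti-triangular. So the middle block $Q$ of $G^{-1}$ reduces to $\omega^{-1}$.

By a change of basis of $H\otimes O$ congruent to the identity, which does not affect $z$, make each $M'_l$ with $l\ge3$ orthogonal to the two cubic words. Put $\eta=1-3\rho>0$. The traces of $M'_l$ against the words of length one are $O(t^{\eta+\rho})$. Its traces against the words of length two form a vector $\gamma_l=O(t^\eta)$. It follows that, for $l,l'\ge3$,
$$M'_l=O(t^\eta),\qquad\operatorname{tr}(M'_lM'_{l'})=Q(\gamma_l,\gamma_{l'})+o(t^{\eta+\rho}).$$

The first three components of $\tau(M)/t$ are $t^{-\eta-\rho}\tau_2(M')$, $t^{-\eta}\tau_3(M')$ and $t^{\rho-\eta}\tau_4(M')$. Moreover $Q$ is carried to $\omega^{-1}$ by a matrix congruent to the identity. Thus, up to terms tending to zero, these components satisfy the three conditions defining $\mathcal N$, with $z_4=t^{\rho-\eta}\omega$. ∎

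**Lemma 4.** *$C_2$ is a component of $C$ of multiplicity two.*

*Proof.* Take Teranishi's eight parameters for $(M_1,M_2)$, and the traces of each $M_l$, $l\ge3$, against the eight words. They define a map $\varphi:Y\to\mathbf A^\delta$ of degree two, hence a map $\mathcal X\to\mathbf A^\delta\times\mathbf A^1$ of degree two. On $C_2$ they are birational coordinates: the quartic ones determine $P$ and $z_4$, and the others then determine $z_3$ and $z_2$.

Let $\varphi(M)=tu$ with $u\in\mathbf A^\delta$ general, and put $M'=t^{-1/4}M$. We may take $(M'_1,M'_2)$ integral, with reduction a nonzero multiple of $(a,b)$. Each $M'_l$ is then integral, and is $O(t^{1/4})$ modulo $OM'_1+OM'_2$. Hence $\tau(M)/t$ is integral, and its limit lies in $C_2$ by lemma 3.

So $\mathcal X$ is finite of degree two over the generic point of $\mathbf A^\delta\times\{0\}$, and its fibre there is supported on $C_2$. ∎

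**Lemma 5.** *As cycles, $[C]=\varepsilon\,\Gamma+2[C_2]$.*

*Proof.* Make the base change $t=s^3$. Let $\mathcal Y$ be the closure of the set of $(y,\tau_2(y)/s,s)$, that is, the deformation of $Y$ to the normal cone of $\{\tau_2=0\}$. The map
$$\mathcal Y\to\mathcal X,\qquad(y,z_2,s)\mapsto(z_2,\ \tau_3(y),\ s\tau_4(y),\ s^2\tau_5(y),\dots;\ s)$$
is an isomorphism for $s\ne0$. By lemma 3 and the valuative criterion, it is proper over the complement of $C_2$. Hence $[C]-2[C_2]$ is the direct image of the normal cone. We describe that cone by lemma 2, with $W=\mathfrak{sl}_3$.

Let $\zeta$ be a primitive cube root of unity. The maximal isotropic subspaces
$$\Lambda_\pm=\langle e_{12},\,e_{23},\,e_{31},\,\operatorname{diag}(1,\zeta^{\pm1},\zeta^{\pm2})\rangle$$
meet in dimension three, so they belong to different families. Their only elements of rank one are the multiples of $e_{12},e_{23},e_{31}$. Their stabilizer in $\mathrm{PGL}_3$ is therefore $T\rtimes\mathbf Z/3$, where $T$ is the diagonal torus. Their orbits have dimension six and are dense in the two families. For $h=3$, recall also that an isotropic three-space lies in exactly one member of each family.

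A general tuple in $\Lambda_\pm$ is simple. Consequently the normal cone in $Y$ is generically reduced with $\varepsilon$ components. Each is birational to the quotient by $T\rtimes\mathbf Z/3$ of the space of $(\xi_1,\dots,\xi_4,z_2)$ with $z_2\in U\cdot H$, and it maps to $C$ by (1). The bundle defining $\Gamma$ is birational to the quotient of the same space by $T\times\mu_3$. Both groups contain $T$ with index three, so the two quotients have the same direct image. ∎

It remains to compute degrees. Let $\mathrm{Gr}$ be the Grassmannian of subspaces $U\subset H$ of dimension $p$. Let $\mathrm{Fl}$ be the variety of flags $\ell\subset P\subset U$ of dimensions $1,2,p$. Denote by $x_1,\dots,x_p$ the Chern roots of $U^\vee$, the first two being those of $\ell^\vee$ and $(P/\ell)^\vee$. Write $s_i$ for their complete symmetric functions, and put
$$\sigma=\frac1{c(U\cdot H)}=\frac{\prod_{i<j}(1-x_i-x_j)}{\prod_i(1-x_i)^h},$$
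$$R=(1-3x_1)(1-3x_2)\prod_{j=2}^p(1-2x_1-x_j)(1-x_1-x_2-x_j),$$
$$\Phi=\frac{3^{p-1}}{\prod_i(1-3x_i)}\sum_{i,j,k\ge0}\frac{(i+j+k+3p-3)!}{(i+p-1)!\,(j+p-1)!\,(k+p-1)!}\,s_is_js_k.$$

**Theorem 6.** *For $h\ge3$, the tangent cone at $E_1^{\oplus3}$ has cycle $\varepsilon\,\Gamma+2[C_2]$, up to a smooth factor, and*
$$m(3,h)=\varepsilon\left(\int_{\mathrm{Gr}}\sigma\Phi\ -\ 6\int_{\mathrm{Fl}}\frac{\sigma}{(1-3x_1)R}\ +\ 2\int_{\mathrm{Fl}}\frac{\sigma}{(1-2x_1-2x_2)R}\right).$$

*Proof.* The first assertion is lemma 5.

*Degree of $C_2$.* Cut $\mathcal N$ by $z_4=0$, noting that $c(L)=1-2x_1-2x_2$. Over each $P$, this divisor is the product of a vector space with the normal cone of lemma 2, for $W=P\otimes P$ and $H'=H/P$.

In coordinates, $\omega^{-1}(\gamma)=-2\gamma_{11}\gamma_{22}+\frac23(\gamma_{12}^2+\gamma_{12}\gamma_{21}+\gamma_{21}^2)$. The two families of isotropic planes $\Lambda$ are the $\mathrm{GL}(P)$-orbits of $\{\gamma_{22}=0,\ \gamma_{21}=\zeta^{\pm1}\gamma_{12}\}$. Each is parametrized by the lines $\ell\subset P$, and $\Lambda$ has graded pieces $\ell^{\otimes2}$ and $\ell\otimes P/\ell$.

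So the divisor has $\varepsilon$ generically reduced components. Each is the birational image of a bundle over $\mathrm{Fl}$ with graded pieces $U\cdot H$, $S^3P$ and $\Lambda\otimes U/P$. This bundle has Chern class $R/\sigma$. Hence $\deg C_2$ is $\varepsilon$ times the third integral.

*Degree of $\Gamma$.* Let $B$ be the fourfold fibre product of $\mathbf P(U)$ over $\mathrm{Gr}$. Put $L_1=\ell_1\otimes\ell_2\otimes\ell_3$ and $L_2=\ell_4^{\otimes3}$. The map $L_1\to\operatorname{Cyc}^3U/L_2$ vanishes only on the diagonal, where all $\ell_i$ equal one line $\ell$. Blow up its zero scheme, and let $\Delta$ be the exceptional divisor. Then $L_1(\Delta)$ is a subbundle of $\operatorname{Cyc}^3U/L_2$, whence
$$\deg\Gamma=\int\frac{\sigma}{c(L_2)\,c(L_1(\Delta))}=\int_B\frac{\sigma}{c(L_1)c(L_2)}-\int_\Delta\frac{\sigma}{(1-3x_1)^2\,c(L_1(\Delta))}.\tag2$$
The $(p-1+i)$-th power of the hyperplane class of $\mathbf P(U)$ pushes forward to $s_i$. So the first term is $\int_{\mathrm{Gr}}\sigma\Phi$.

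To find $\Delta$, choose a complement $U'$ of $\ell_4$ in $U$. Write $\xi_j=\xi_4+\alpha+\zeta^j\beta+\zeta^{2j}\gamma$ for $j=1,2,3$, with $\alpha,\beta,\gamma\in U'$. We have $\operatorname{Cyc}^3U/L_2=U'\oplus U'^{\otimes2}\oplus\operatorname{Cyc}^3U'$. Up to a factor $3$, our map has components
$$\alpha,\qquad\zeta^2\beta\otimes\gamma+\zeta\,\gamma\otimes\beta+\alpha\otimes\alpha,\qquad\beta^{\otimes3}+\gamma^{\otimes3}+\cdots,$$
where the omitted cubic terms lie in the ideal $(\alpha_i,\beta_i\gamma_j)$. The ideal they generate has the same integral closure as $(\alpha_i,\ \beta_i\gamma_j,\ \beta_i^3,\ \gamma_i^3)$.

The normalized blow-up of this monomial ideal has two exceptional components. They correspond to the weights $(3,1,2)$ and $(3,2,1)$ on $(\alpha,\beta,\gamma)$, and each has coefficient $3$. The first is birational to the variety of points
$$[\alpha:\ \zeta^2\beta\otimes\gamma+\zeta\,\gamma\otimes\beta:\ \beta^{\otimes3}].$$
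For fixed $P=\ell+\mathbf C\beta$, these points are dense in the projectivization of a vector space with graded pieces
$$\ell^{\otimes2}\otimes U/\ell,\qquad\ell\otimes P/\ell\otimes U/\ell,\qquad(P/\ell)^{\otimes3}.$$
The component is intrinsic, so these spaces do not depend on $U'$. They form a bundle on $\mathrm{Fl}$ with Chern class $R/(1-3x_1)$, and $L_1(\Delta)$ is the tautological line on its projectivization. The second component is symmetric to the first. The integral over $\Delta$ in (2) is therefore $6\int_{\mathrm{Fl}}\sigma/((1-3x_1)R)$. ∎

*Remark 7.* Each integral is the coefficient of $(x_1\cdots x_p)^{h-1}$ in the integrand multiplied by $\prod_{i<j}(x_j-x_i)$ and by a monomial. The monomial is $x_1^{p-1}x_2^{p-2}\cdots x_{p-1}$ for $\mathrm{Gr}$, and $x_3^{p-3}$ for $\mathrm{Fl}$. One finds
$$m(3,3)=810-6\cdot123+2\cdot56=184,$$
$$m(3,4)=2\,(45360-6\cdot5704+2\cdot4908)=41904.$$

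## IV. The order of vanishing of matrix invariants

Let $A=\mathbf C[H\otimes\mathfrak{gl}_n]^{\mathrm{GL}_n}$ and $N=n^2$. Cauchy's formula gives
$$A=\bigoplus_\lambda A_\lambda,\qquad A_\lambda=S_\lambda H^\vee\otimes(S_\lambda\mathfrak{gl}_n^\vee)^{\mathrm{GL}_n},$$
where $\lambda_1\ge\dots\ge\lambda_N\ge0$. We give $\mathfrak{gl}_n$ the Hermitian product $\langle x,y\rangle=\operatorname{tr}(xy^*)$.

Huang, Ma, Shapira, Sudakov and Yuster [HMSSY] proved that one must remove at least $m^2/2n^2+m/2n$ arcs from an Eulerian digraph with $n$ vertices and $m$ arcs to destroy all its cycles. The next lemma is a weighted matrix analogue, with (iii) in the role of the Eulerian condition. The proof is different from theirs.

**Lemma 1.** *Let $u_1,\dots,u_N$ be an orthonormal basis of $\mathfrak{gl}_n$. Let $w_i$ be real numbers and let $f_1\ge\dots\ge f_N\ge0$. Assume:*

*(i) $\langle u_iu_j,u_k\rangle=0$ if $w_k>w_i+w_j$;*

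*(ii) $\operatorname{tr}u_i=0$ if $w_i<1$, and $\operatorname{tr}(u_iu_j)=0$ if $w_i+w_j<1$;*

*(iii) $\sum f_i[u_i,u_i^*]=0$.*

*Then $\sum f_iw_i\ge\sum if_i/N$.*

*Proof.* Define self-adjoint operators by $Wu_i=w_iu_i$ and $W'u_i^*=w_iu_i^*$. Let $\Pi$ be the orthogonal projection onto the scalars. By (ii), the spectral projections $[W\le s]$ and $[W'<1-s]$ are orthogonal to each other for every real $s$. For $0<s<1$ they are also orthogonal to $\Pi$. Integrating over a large interval of $s$ gives $W+W'\ge1+\Pi$, that is,
$$\langle Wz,z\rangle+\langle Wz^*,z^*\rangle\ge\|z\|^2+|\operatorname{tr}z|^2/n.\tag1$$

Put $c_{ijk}=|\langle u_iu_j,u_k\rangle|^2=|\langle u_j,u_i^*u_k\rangle|^2$ and $S=\sum w_ju_ju_j^*$. Since $\sum u_ju_j^*=n\cdot\mathrm{Id}$, we have
$$\sum_{j,k}c_{ijk}=n,\qquad\sum_{j,k}w_jc_{ijk}=\operatorname{tr}(u_i^*u_iS),\qquad\sum_{j,k}w_kc_{ijk}=\operatorname{tr}(u_iu_i^*S).$$
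By (iii), it follows that
$$n\sum_if_iw_i=\sum_{i,j,k}f_i\,(w_i+w_j-w_k)\,c_{ijk}.$$

By (i), each product $(w_i+w_j-w_k)c_{ijk}$ is nonnegative. So the sum can only decrease if we replace $f_i$ by $f_{ik}=\min(f_i,f_k)$. The terms in $w_i-w_k$ then cancel, because $\sum_jc_{ijk}=\|u_i^*u_k\|^2$ is symmetric in $i$ and $k$. Using (1), we get
$$n\sum_if_iw_i\ \ge\ \sum_{i,k}f_{ik}\langle W(u_i^*u_k),u_i^*u_k\rangle\ \ge\ \frac12\sum_{i,k}f_{ik}\|u_i^*u_k\|^2+\frac1{2n}\sum_if_i.$$

For each $q\le N$, the Cauchy–Schwarz inequality gives
$$\sum_{i,k\le q}\|u_i^*u_k\|^2=\Big\|\sum_{i\le q}u_iu_i^*\Big\|^2\ge\frac{q^2}n.$$
With $f_{N+1}=0$, the previous lower bound is thus at least $\sum_q(f_q-f_{q+1})(q^2+q)/2n=\sum_qqf_q/n$. ∎

**Theorem 2.** *If $\sum_ii\lambda_i\ge kn^2$, then $A_\lambda\subset\overline{\mathfrak m^k}$.*

*Proof.* Let $P\in A_\lambda$, with $\lambda\ne0$. Let $M$ be a tuple over $O$ whose nonempty words all have trace in $tO$. By the valuative criterion, it suffices to prove $v(P(M))\ge\sum i\lambda_i/N$.

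The nonempty words and $t\,\mathfrak{gl}_n(O)$ span a lattice $I$ with $I^2\subset I$ and $\operatorname{tr}I\subset tO$. Evaluate a basis of $I$ at small real $t>0$. We obtain bases $(b_i)$ of $\mathfrak{gl}_n$ with bounded structure constants and with $\operatorname{tr}b_i=O(t)$, in which $M(t)$ has bounded coordinates. These properties survive a unitary recombination of the $b_i$, and any simultaneous conjugation of the $b_i$ and $M(t)$.

After a unitary recombination we have $b_i=t^{w_i}u_i$, with $(u_i)$ orthonormal and $w_1\le\dots\le w_N$. The numbers $t^{2w_i}$ are the eigenvalues of the operator $G=\sum\langle\,\cdot\,,b_i\rangle b_i$.

We choose the conjugation variationally, in the manner of Kempf and Ness [K-N]. Fix a concave nondecreasing $C^1$ function $\psi$ on $\mathbf R$, bounded above, with $\psi'(i/N)=\lambda_i$. For each $t$, conjugate by an element of $\mathrm{SL}_n(\mathbf C)$ that maximizes $\sum\psi(w_i)$. A maximum exists, because $w_1$, and hence $\psi(w_1)$, tends to $-\infty$ at infinity in $\mathrm{SL}_n(\mathbf C)$.

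The quantity maximized is the trace of a $C^1$ function of $G$. Its derivative in a Hermitian direction $\xi$ is
$$(\log t)^{-1}\sum\psi'(w_i)\operatorname{tr}(\xi[u_i,u_i^*]).$$
So (iii) holds at the maximum, with $f_i=\psi'(w_i)$.

Before conjugation the $w_i$ are bounded as $t\to0$. By maximality they remain bounded below after conjugation. Their sum is unchanged, since conjugation has determinant one on $\mathfrak{gl}_n$, so they remain bounded. Pass to a sequence $t\to0$ along which the $u_i$ and $w_i$ converge. The estimates
$$\langle u_iu_j,u_k\rangle=O(t^{w_k-w_i-w_j}),\qquad\operatorname{tr}u_i=O(t^{1-w_i}),\qquad\operatorname{tr}(u_iu_j)=O(t^{1-w_i-w_j})$$
show that the limits satisfy (i) and (ii) as well. Concavity and lemma 1 now give, for the limits,
$$\sum\lambda_i\Big(w_i-\frac iN\Big)\ \ge\ \sum\Big(\psi(w_i)-\psi\Big(\frac iN\Big)\Big)\ \ge\ \sum f_i\Big(w_i-\frac iN\Big)\ \ge\ 0.\tag2$$

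Finally, $M(t)$ is conjugate to $\sum\xi_i\otimes t^{w_i}u_i$ with bounded $\xi_i\in H$. The multidegrees of $P$ in $(\xi_1,\dots,\xi_N)$ are weights of $S_\lambda\mathbf C^N$, so they lie in the convex hull of the permutations of $\lambda$. Its coefficients are bounded uniformly in the orthonormal basis. Hence $P(M(t))=O(t^{\sum\lambda_iw_i})$, and (2) concludes the proof. ∎

## V. Growth of the multiplicity in arbitrary rank

We use the following count repeatedly. Given $q$ variables with weights $w_\alpha\in(0,1]$, the number of monomials of weight at most $k$ is at most
$$\frac{(k+q)^q}{q!\,\prod w_\alpha}.\tag1$$
Indeed, the corresponding unit cubes lie in a simplex of that volume.

**Theorem 1.** *Let $n=\gcd(r,d)\ge2$, $N=n^2$ and $h=(r/n)^2(g-1)+1$. If $h\ge N$, in particular if $D\ge n^4$, then every point of $SU(r,d)$ satisfies*
$$\operatorname{mult}_E\le\Big(\frac{N^N}{N!}\Big)^h\Big(\frac{7h}N\Big)^{3N^2}.$$

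*Proof.* By lemma I.1 we must bound $m(n,h)$. Here $\delta=(h-1)N+1$. Put $\beta=N^N/N!$, $\theta=h/N$ and $k=2h^2$.

The space $S_\lambda\mathbf C^q$ embeds in $\bigotimes_iS^{\lambda_i}\mathbf C^q$. Applying (1), with $q$ variables of each weight $i/N$, gives
$$\sum_{\sum i\lambda_i<kN}\dim S_\lambda\mathbf C^q\ \le\ P_q:=\beta^q\,\frac{(k+qN)^{qN}}{(qN)!}.$$
By theorem IV.2, $\dim A/\overline{\mathfrak m^k}\le P_hP_N$.

Since $k=2\theta hN=2\theta^2N^2$ and $\beta\le e^N$, we have $P_N\le(3e^2\theta^2)^{N^2}$ and
$$\frac{P_h}{\binom k\delta}\le\beta^h\Big(\frac{k+hN}{k-\delta}\Big)^\delta\Big(\frac{k+hN}\delta\Big)^{N-1}\le\beta^he^{2N^2}(6\theta)^N.$$
As $N\ge4$, the product is at most $\beta^h(7\theta)^{3N^2}$. Apply lemma I.2. ∎

We have $\beta\le e^N/5$ and $hN\le D+h+N$, which yields the following.

**Corollary 2.** *Under the same hypotheses,*
$$\log\operatorname{mult}_E\le D-(\log5-1)h+N+3N^2\log(7h/N).$$
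*In particular, for fixed $r$ and large $g$, every multiplicity is less than $e^D$.*

We turn to the points with toric automorphism group.

**Theorem 3.** *Let $E=E_1\oplus\dots\oplus E_s$, with $s\ge2$ and the $E_i$ stable and pairwise non-isomorphic.*

*(i) There is an absolute constant $C_0$ such that $\operatorname{mult}_E\le C_0^D$.*

*(ii) If $s$ is fixed and $a_{ij}\sim a\to\infty$ for all $i\ne j$, then $(\operatorname{mult}_E)^{1/a}\to(s^s/s!)^s$.*

*Proof.* The model has $q=\sum_{i\ne j}a_{ij}$ variables, and $\delta=q-s+1$. A monomial of degree $f_{ij}$ in the arrows from $i$ to $j$ is invariant exactly when $\sum_jf_{ij}=\sum_jf_{ji}$ for all $i$.

Suppose such a monomial is not in $\overline{\mathfrak m^k}$. Separating it from the Newton polyhedron gives real weights on the arrows for which every cycle has weight at least $1$ and the monomial has weight less than $k$. Let $d_{ij}$ be the least weight of a nonempty path from $i$ to $j$. For a probability vector $\pi$, put
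$$b_{ij}=\sum_l\pi_l\,(d_{ij}+d_{jl}-d_{il}).$$
By invariance, $\sum f_{ij}b_{ij}=\sum f_{ij}d_{ij}<k$. The terms of $b_{ij}$ are nonnegative, so for every set $S$ of vertices
$$\sum_{j\in S}\pi_jb_{ij}\ \ge\ \sum_{j,l\in S}\pi_j\pi_l\,d_{jl}\ \ge\ \frac12\Big(\pi(S)^2+\sum_{j\in S}\pi_j^2\Big).\tag2$$

*Proof of (i).* Take $\pi_j=r_j/r$. Then $a_{ij}=D'\pi_i\pi_j$, where $D'=r^2(g-1)\le4D/3$. Order a row of $(b_{ij})$ increasingly. By (2), $b_{ij}\ge(\pi_1+\dots+\pi_j)/2$. Since $\int_0^1\log(2/x)\,dx<2$, there are integers $p_{ij}\ge0$ with
$$b_{ij}\ge e^{-p_{ij}},\qquad\sum a_{ij}p_{ij}\le3D'.$$
There are at most $2^{4D'}$ such systems of integers. For each of them, (1) allows at most $e^{3D'}(2e)^{D'}$ monomials of weight less than $\delta$. Lemma I.2 with $k=\delta$ gives (i).

*Upper bound in (ii).* Take $\pi_j=1/s$. By (2), any $p$ entries of a row of $(b_{ij})$ have sum at least $p(p+1)/2s$. Abel summation gives
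$$\sum_jf_{ij}b_{ij}\ge\sum_{p=1}^{s-1}\frac ps\,f_{i,(p)},$$
where $f_{i,(p)}$ is the $p$-th largest entry of row $i$. So the monomial has weight less than $k$ for one of the $((s-1)!)^s$ systems in which each row carries the weights $1/s,\dots,(s-1)/s$. Take $k=\kappa q$ for a fixed integer $\kappa\ge2$. Then (1) and lemma I.2 give
$$\log\operatorname{mult}_E\le as\log\frac{s^s}{s!}+q\log\frac{\kappa+1}{\kappa-1}+o(a).$$

*Lower bound in (ii).* Index the vertices by $\mathbf Z/s$, and give the arrows $i\to i+p$ the weight $p/s$, for $1\le p<s$. Every cycle has weight at least $1$. The monomials with $f_{i,i+p}=\lfloor\kappa as/p\rfloor$ for all $i,p$ are invariant, and have weight at most $\kappa as(s-1)$. They are therefore independent modulo $\mathfrak m^k$, for $k=\lfloor\kappa as(s-1)\rfloor+1$.

The logarithm of their number is at least $as\sum_p\log(e\kappa s/p)+o(a)$. On the other hand,
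$$\log\binom{k+\delta-1}\delta\le as(s-1)\log(e(\kappa+1))+o(a).$$
By lemma I.2,
$$\log\operatorname{mult}_E\ge as\log\frac{s^s}{s!}-as(s-1)\log\Big(1+\frac1\kappa\Big)+o(a).$$
Let $\kappa\to\infty$ in the two bounds. ∎

**Theorem 4.** *Consider any sequence of curves and points $E\in SU(r,d)$ with $r_{\max}/r\to0$. Then*
$$\liminf\,(\operatorname{mult}_E)^{1/D}\ge e.$$
*If moreover $D/\gcd(r,d)^4\to\infty$, then $(\operatorname{mult}_E)^{1/D}\to e$.*

*Proof.* Fix $s$, and gather the stable factors of $E$ into $s$ groups, each of total rank $r/s+O(r_{\max})$. Each group is a limit of stable bundles. By semicontinuity, $\operatorname{mult}_E$ is at least the multiplicity in theorem 3(ii), with $a=(r/s)^2(g-1)\sim D/s^2$. The lower limit is thus at least $(s^s/s!)^{1/s}$, which tends to $e$ as $s\to\infty$.

Under the second hypothesis $h/N\to\infty$, and $D\ge hN/2$. Corollary 2 then gives $\log\operatorname{mult}_E\le(1+o(1))D$. ∎

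The last result shows that the second hypothesis cannot simply be dropped. The first step of its proof is an inequality of Tomari [To], for which we include an argument.

**Theorem 5.** *There is an absolute constant $c>0$ such that, with $n$ and $h$ as in lemma I.1, the largest multiplicity on $SU(r,d)$ is at least $(c\log n/\log h)^D$. In particular,*
$$\operatorname{mult}_{\mathcal O^{\oplus r}}SU(r,0)\ge\Big(c\,\frac{\log r}{\log g}\Big)^D.$$

*Proof.* We may assume $\kappa=\log n/\log h\ge1$. Let $A$ be as in section IV, graded by degree in the matrix entries, with Hilbert series $H_A$. Put $\gamma=\lim_{t\to1}(1-t)^\delta H_A(t)$.

Embed $Y$ by traces of words, and degenerate the ideal of the tangent cone to a monomial ideal. This preserves both gradings. The components of dimension $\delta$ are coordinate subspaces, whose multiplicities add up to $m(n,h)$. Each contributes to $\gamma$ its multiplicity divided by the product of the degrees of its coordinates. There are at most $2h^\kappa=2n$ words of length at most $\kappa$. Hence
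$$m(n,h)\ge\kappa^{\delta-2n}\,\gamma.$$

Write $H_A$ by the Molien–Weyl formula and rescale the angles by $1-t$. Fatou's lemma gives
$$\gamma\ge\frac1{n!\,(2\pi)^{n-1}}\int_{\mathbf R^{n-1}}\prod_{i<j}\frac{(u_i-u_j)^2}{(1+(u_i-u_j)^2)^h}\,du,\qquad u_n=0.$$
Restrict to the box $|u_i-(n-i)\eta|\le\eta/4$, where $\eta=1/(n\sqrt h)$. On it,
$$|i-j|\,\eta/2\le|u_i-u_j|\le1/\sqrt h.$$
Since $\prod_{j\ne i}|i-j|\ge(n/2e)^{n-1}$, we obtain $\gamma\ge(c_1/\sqrt h)^{n^2}$ with $c_1>0$ absolute.

Finally $\kappa^{2n}\le2^{n^2}$, $\sqrt h\le2^{h-1}$ and $\delta>(h-1)n^2$. Therefore $m(n,h)\ge(c\kappa)^\delta$ for an absolute constant $c>0$. Since $\delta\ge D$ and $m(n,h)\ge1$, the theorem follows. ∎
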